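\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Airy Scaling and Finite-Size Asymptotics for Nonlinear $q$-Difference Systems with Nonnegative Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove the predicted Airy scaling form at the tricritical point for irreducible nonlinear $q$-difference systems with nonnegative coefficients, of any dimension and order. The expansion is uniform in a complex sector, and no exact solution is needed. We determine the phase boundary, including a logarithmic correction that is absent in the classical solvable models. We also establish finite-size scaling, both at fixed size and at fixed area.
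\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we study the limit $q\to1$ for $d$-dimensional systems
\begin{equation}\label{sys}
y(x)=F\bigl(x,q;\,y(x),y(qx),\ldots,y(q^Jx)\bigr),\qquad y(0)=0.
\end{equation}
The components of $F(x,q;u_0,\ldots,u_J)$ are power series with nonnegative coefficients, and $F(0,q;0,\ldots,0)=0$. The solution
\[
y(x,q)=\sum_{n\geqslant1}Z_n(q)x^n
\]
typically counts paths, trees or polygons, with $x$ marking size and $q$ marking area. Put $\Phi(x,y):=F(x,1;y,\ldots,y)$. Let $\mathcal G$ be the directed multigraph on $\{1,\ldots,d\}$ with an edge $i\to l$ of weight $j$ whenever $F_i$ depends on the $l$-th entry of $u_j$. We assume the following.
\begin{itemize}
\item[(A1)] There are $\rho>0$ and $\tau\in(0,\infty)^d$ such that $(\rho,1;\tau,\ldots,\tau)$ is interior to the domain of convergence of $F$, we have $\Phi(\rho,\tau)=\tau$, and $A:=\partial_y\Phi(\rho,\tau)$ is irreducible with spectral radius $1$.
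\item[(A2)] $\Phi$ depends on $x$ and is not affine in $y$.
\item[(A3)] $Z_{i,n}(1)>0$ for every $i$ and all large $n$.
\item[(A4)] The weights of the closed walks of $\mathcal G$ have greatest common divisor $1$.
\end{itemize}
Conditions (A1)--(A3) describe the usual square-root singularity at $q=1$. For polynomial systems that are proper, irreducible, nonlinear and aperiodic, they follow from the Drmota--Lalley--Woods theorem \cite[Section VII.6]{FS}. Condition (A4) is a normalization (see Remark~\ref{gauge}). The point $(x,q)=(\rho,1)$ is called the \textbf{tricritical point}.

Let $A_j:=\partial_{u_j}F(\rho,1;\tau,\ldots,\tau)$, so that $A=\sum_jA_j$. Let $\ell$ and $v$ be positive left and right eigenvectors of $A$ with $\ell v=1$. With derivatives taken at $(\rho,\tau)$, define the positive constants
\[
\mu:=\sum_{j=1}^Jj\,\ell A_jv,\qquad
\alpha:=\frac{\rho\,\ell\,\partial_x\Phi}{\mu},\qquad
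\beta:=\frac{\ell\,\partial_y^2\Phi[v,v]}{2\mu},\qquad
\nu:=\sqrt{\frac{2}{\alpha\beta}}.
\]
For $q=e^{-\ep}$ we set
\[
h:=(\alpha\beta\ep)^{1/3},\qquad \eta:=\ep/h.
\]
Our aim is to describe $y(x,q)$ near the tricritical point in terms of these constants and the Airy function, and to transfer this description to the coefficients.

\subsection{Background and Motivation}

Prellberg and Brak \cite{PB} applied the method of dominant balance to nonlinear functional equations for cluster models. They obtained a Riccati equation for the scaling function, with solution $\Ai'/\Ai$. Richard, Guttmann and Jensen \cite{RGJ} and Richard \cite{R02} extended the computation to general $q$-algebraic equations. They predicted that this scaling function is universal at a square-root singularity. The method assumes that a scaling limit exists, as \cite{R02} points out. The open questions on scaling functions are reviewed in \cite{R09}.

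Existence has been proved model by model. Prellberg \cite{P} treated staircase polygons, and Haug and Prellberg \cite{HP} treated Dyck paths; see also \cite{HOP,Li}. These works start from explicit $q$-series. The recent preprint \cite[Theorem 5.1]{Cat} treats a particular scalar recursion of Catalan type. It selects the recessive Airy solution by backward contraction and computes a first correction on compact intervals. Finite-size scaling at fixed area is derived in \cite{HP} for Dyck paths, but only formally.

For general scalar equations, Duchon \cite{D} and Richard \cite{Rq} proved by the method of moments that the area at fixed size has the Airy limit law. This does not control $y(x,q)$ for $x>\rho$, where the phase boundary lies. A local limit theorem for random walk excursions was proved in \cite{DKW}. For binary trees, the area scale $n^{4/3}$ that appears below was identified by formal methods in \cite{KS}.

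We regard \eqref{sys} as a map that passes slowly through a fold, and we iterate it backward as in \cite{Cat}. For real differential equations, a delay of order $\ep^{2/3}$ at a fold, followed by a term $\ep\log\ep$, is classical \cite{MR}. Real fast--slow maps are studied in \cite{JK}, and complex turning points of linear difference equations in \cite{FK}. To extract coefficients we need more, namely estimates in a complex sector that remain valid very close to the first pole of the scaling function.

\subsection{Main Results}

Let $0>a_1>a_2>\cdots$ be the zeros of $\Ai$. The area $\mathcal B$ under a standard Brownian excursion has a continuous density $f$, and by \cite{Lo,J} its Laplace transform is
\begin{equation}\label{psi}
\psi(t):=\mathbb E\,e^{-t\mathcal B}=\sqrt{2\pi}\,t\sum_{k\geqslant1}\exp\bigl(2^{-1/3}a_kt^{2/3}\bigr),\qquad \Re t>0.
\end{equation}

In Section~\ref{S2}, we bring \eqref{sys} into a local normal form. Its cubic coefficient defines one further real constant $\iota$ (see Lemma~\ref{normal}).

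In Section~\ref{S3}, we prove the uniform Airy expansion for complex $x$ and $q$ (see Theorem~\ref{scaling}).

In Section~\ref{S4}, we derive the asymptotics of $Z_n(q)$ and bound it up to the unit circle (see Theorem~\ref{coef} and Proposition~\ref{decay}).

In Section~\ref{S5}, we treat the phase boundary, the local distribution of the area, and the fixed-area ensemble. For real $q$, our results take the following form.

\begin{thm}\label{main}
Assume \textup{(A1)--(A4)}, and let $q=e^{-\ep}$ with $\ep\to0^+$.
\begin{enumerate}
\item Locally uniformly for $s\in\mathbb C\setminus(-\infty,a_1]$, the analytic continuation of $y$ satisfies
\[
y(\rho e^{-s\eta},q)=\tau+\frac h\beta\,\frac{\Ai'(s)}{\Ai(s)}\,v+O(\ep^{2/3}).
\]
\item If $n\to\infty$ and $n\ep\log n\to0$, then $Z_{i,n}(q)\sim Z_{i,n}(1)\,\psi(\nu n^{3/2}\ep)$. When $\iota\ne0$, the condition cannot be relaxed to $n\ep\log n=O(1)$.
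\item Fix $M>\max_i\tau_i$, and let $x_M(q)$ be the supremum of all $x>0$ with $\max_iy_i(x,q)\leqslant M$. Then
\begin{equation}\label{bdry}
\log\frac{x_M(q)}\rho=|a_1|\,\eta-\frac\iota3\,\ep\log\frac1\ep+O\Bigl(\ep\log\log\frac1\ep\Bigr).
\end{equation}
Under either condition of Theorem~\ref{phase}, the radius of convergence has the same expansion.
\item Suppose that the span $r$ of the area, defined in Section~\ref{S42}, is $1$. Put $Q_m(x):=\sum_nx^n[q^m]Z_n(q)$. Then, locally uniformly for $s\in\mathbb C$,
\begin{equation}\label{fss}
\lim_{m\to\infty}m^{4/3}Q_m\bigl(\rho e^{-sm^{-2/3}}\bigr)=\frac{\alpha\,v}{2\sqrt{2\pi}}\int_0^\infty f\Bigl(\frac1{\nu\lambda^{3/2}}\Bigr)e^{-s\lambda}\,\frac{d\lambda}{\lambda^3}.
\end{equation}
\end{enumerate}
\end{thm}

The half-line in part 1 has to be excluded. For binary trees counted by path length, $y(\cdot,q)$ is entire when $q<1$, and part 3 shows that the scaling form fails at every real $s<a_1$.

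\subsection{Further Directions}

Two problems are left open. The first concerns the regime $n\ep\asymp1$, where we expect the Fatou coordinate of the local map to replace the first pole of $\Ai'/\Ai$. The second concerns reducible systems and equations with coefficients of both signs. Our results also say nothing about self-avoiding polygons, for which no equation of the form \eqref{sys} is known.

The proofs depend on one another as shown below.
\[
\begin{array}{ccccc}
\text{Cor.~\ref{sqrt}, Lem.~\ref{normal}, Lem.~\ref{sums}}&\longrightarrow&\text{Thm.~\ref{scaling}}&\longrightarrow&\text{Thm.~\ref{phase}}\\
&&\downarrow&&\\
\text{Lem.~\ref{outer}}&\longrightarrow&\text{Thm.~\ref{coef}}&&\\
&&\downarrow&&\\
\text{Lem.~\ref{compare}, Lem.~\ref{moments}}&\longrightarrow&\text{Prop.~\ref{decay}}&\longrightarrow&\text{Thms.~\ref{llt} and~\ref{area}}
\end{array}
\]

\section{Positive $q$-Difference Systems}\label{S2}

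We assume (A1)--(A4) from now on. Section~\ref{S21} fixes the notation, and Section~\ref{S22} treats the case $q=1$. Section~\ref{S23} gives the normal form, which is computed for four models in Section~\ref{S24}.

\subsection{Notation}\label{S21}

Inequalities between vectors or matrices are entrywise. The symbol $\ll$ denotes coefficientwise domination of power series, and $\vartheta:=x\,d/dx$. The constants $c,C>0$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $F$ and on the angle $\kappa$ of Section~\ref{S3}, unless stated otherwise. We write
\[
Y(z):=y(\rho e^{-z},e^{-\ep}),\qquad Y_0(z):=y(\rho e^{-z},1),
\]
so that \eqref{sys} becomes
\begin{equation}\label{sysz}
Y(z)=F\bigl(\rho e^{-z},e^{-\ep};\,Y(z),Y(z+\ep),\ldots,Y(z+J\ep)\bigr).
\end{equation}

We use two facts from Perron--Frobenius theory \cite[Chapter XIII]{G}. A nonnegative matrix that is at most $A$ and differs from $A$ has spectral radius less than $1$. By Wielandt's theorem, a complex matrix $A'$ with $|A'|\leqslant A$ and eigenvalue $1$ equals $DAD^{-1}$ for a diagonal unitary matrix $D$.

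The zeros of $\Ai$ are simple and satisfy $|a_k|\asymp k^{2/3}$. We have $\Ai'(s)/\Ai(s)=-s^{1/2}+O(1/s)$ as $s\to\infty$ with $|\arg s|\leqslant\pi-\kappa$, and the Hadamard product of $\Ai$ gives
\begin{equation}\label{pf}
\frac{\Ai'(s)}{\Ai(s)}=\frac{\Ai'(0)}{\Ai(0)}+\sum_{k\geqslant1}\Bigl(\frac1{s-a_k}+\frac1{a_k}\Bigr).
\end{equation}

\subsection{The Critical Point}\label{S22}

By (A2), the matrix $\partial_y\Phi(0,0)$ has spectral radius less than $1$. Hence \eqref{sys} has a unique formal solution, which is the increasing limit of the iterates starting from $0$. Each $Z_n$ has nonnegative coefficients and converges near $q=1$. At $(\rho,1)$ the iterates are bounded by $\tau$, so $\sum_nZ_n(1)\rho^n\leqslant\tau$. By dominated convergence,
\begin{equation}\label{unif}
\sup_{\Re z\geqslant0}|Y(z)-Y_0(z)|\to0\qquad\text{as }\ep\to0\text{ with }\Re\ep\geqslant0.
\end{equation}

\begin{lem}\label{compare}
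Let $0\leqslant y\leqslant\tau$, and let $x\geqslant\rho$ be close to $\rho$.
\begin{enumerate}
\item If $y\leqslant\Phi(x,y)$, then $\max_i(\tau-y)_i\leqslant C\bigl(\min_i(\tau-y)_i+x-\rho\bigr)$.
\item We have $c\min_i(\tau-y)_i^2\leqslant\ell\bigl(\Phi(\rho,y)-y\bigr)\leqslant C\max_i(\tau-y)_i^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p_l:=1-y_l/\tau_l\in[0,1]$. If $A_{il}>0$, then a monomial of $\Phi_i$ contains $y_l$, so $\Phi_i(\rho,\tau)-\Phi_i(\rho,y)\geqslant cp_l$. If $y\leqslant\Phi(x,y)$, this gives $(\tau-y)_i\geqslant c(\tau-y)_l-C(x-\rho)$. Part 1 follows by irreducibility.

Since $\ell A=\ell$, the middle term of part 2 is $\ell$ applied to the first-order Taylor remainder of $\Phi(\rho,\cdot)$ at $\tau$. This gives the upper bound. A monomial $y_{l_1}\cdots y_{l_k}$ contributes a positive multiple of $\prod_j(1-p_{l_j})-1+\sum_jp_{l_j}$. This vanishes for $k\leqslant1$ and is at least $p_{l_1}p_{l_2}$ for $k\geqslant2$, so (A2) gives the lower bound.
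\end{proof}

\begin{cor}\label{sqrt}
We have $Y_0(z)=\tau-\sqrt{\alpha z/\beta}\;v+O(z)$ as $z\to0$ with $\Re z\geqslant0$.
\end{cor}

\begin{proof}
Lemma~\ref{compare}, applied to the fixed point $Y_0(0)\leqslant\tau$, gives $Y_0(0)=\tau$. Write $Y_0=\tau+wv+p$ with $\ell p=0$. Since $I-A$ is invertible on $\ker\ell$, we have $p=O(|z|+|w|^2)$. Applying $\ell$ to $Y_0=\Phi(\rho e^{-z},Y_0)$ gives $\beta w^2-\alpha z=O(|w|^3+|zw|+|z|^2)$. The sign of $w$ is fixed by continuity and by $Y_0\leqslant\tau$ for $z>0$.
\end{proof}

\subsection{The Local Normal Form}\label{S23}

By (A4) we have $A_0\neq A$, so $I-A_0$ is invertible. Put $X(z):=(Y(z+\ep),\ldots,Y(z+J\ep))$ and $X_*:=(\tau,\ldots,\tau)$. When $z$, $\ep$ and all $Y(z+j\ep)-\tau$ are small, the implicit function theorem rewrites \eqref{sysz} as
\begin{equation}\label{rec}
Y(z)=G(z,\ep,X(z)),\qquad X(z-\ep)=H(z,\ep,X(z)),
\end{equation}
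where $G$ and $H$ are holomorphic near $(0,0,X_*)$. Define
\[
w(X):=\frac1\mu\sum_{1\leqslant j\leqslant k\leqslant J}\ell A_k(X_j-\tau).
\]
With $\Delta_j:=Y(z+j\ep)-\tau$, summation by parts and $\ell A=\ell$ give the exact identity
\begin{equation}\label{parts}
\mu\bigl(w(X(z-\ep))-w(X(z))\bigr)=\ell\Bigl(\Delta_0-\sum_{j=0}^JA_j\Delta_j\Bigr).
\end{equation}

\begin{lem}\label{normal}
There are holomorphic coordinates $(w,\xi)\in\mathbb C\times\mathbb C^{dJ-1}$ centered at $X_*$, a norm, a matrix $B$ with $\|B\|<1$, and $\gamma\in\mathbb R$, such that $H$ takes the form
\begin{align*}
w^+&=w+\beta w^2+\gamma w^3-\alpha z+O\bigl(|\ep|+|w|^4+(|z|+\|\xi\|)(|z|+|w|+\|\xi\|)\bigr),\\
\xi^+&=B\xi+O\bigl(|z|+|\ep|+|w|^3+\|\xi\|(|w|+\|\xi\|)\bigr).
\end{align*}
Moreover, $G$ and every block of $X$ equal $\tau+wv+O(|z|+|\ep|+|w|^2+\|\xi\|)$. We define
\[
\iota:=\gamma/\beta^2-1.
\]
\end{lem}

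\begin{proof}
The differential $H'$ of $H(0,0,\cdot)$ at $X_*$ is a block companion matrix, and
\[
\det(I-\zeta H')=\frac{\det\bigl(I-\sum_{j=0}^J\zeta^jA_j\bigr)}{\det(I-A_0)}.
\]
If this vanishes with $|\zeta|\leqslant1$, then $\sum_j\zeta^jA_j=DAD^{-1}$ by Wielandt's theorem. Equality in the triangle inequality forces $\zeta^j=D_i/D_l$ for every edge $i\to l$ of weight $j$. Thus $\zeta=1$ by (A4). This zero is simple, because the Perron eigenvalue of $\sum_j\zeta^jA_j$ has derivative $\mu>0$ there.

So $1$ is a simple eigenvalue of $H'$, and the other eigenvalues lie in the open unit disc. The eigenvector is $(v,\ldots,v)$, and $w(X_*+(v,\ldots,v))=1$. By \eqref{parts}, the linear part of $w$ is invariant under $H'$. Let $\xi$ be the projection of $X-X_*$ onto its kernel along the eigenvector, and let $B$ be the restriction of $H'$ to this kernel.

Insert \eqref{sysz} for $\Delta_0+\tau$ in \eqref{parts}. The right-hand side then has linear part $-\mu\alpha z+O(\ep)$, and the coefficient of $w^2$ is $\mu\beta$. Finally, if $b$ is the coefficient of $w^2$ in $\xi^+$, we remove it by replacing $\xi$ with $\xi-w^2(I-B)^{-1}b$.
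\end{proof}

Up to sign, $\iota$ is \'Ecalle's iterative residue of the parabolic germ $w+\beta w^2+\gamma w^3+\cdots$ \cite[\S12]{Mi}.

\begin{rmk}\label{gauge}
Suppose that the weights of the closed walks have greatest common divisor $g>1$. Let $k_l$ be the least weight of a walk from $1$ to $l$. The functions $y_l(q^{k_l}x)$ satisfy a system of the form \eqref{sys} whose shifts $j+k_i-k_l$ are nonnegative multiples of $g$. With $q^g$ as the new base, (A4) holds, and $F$ becomes a series in a root of the base. The proofs of Theorems~\ref{scaling}, \ref{coef} and~\ref{phase} allow this. Undoing the substitution shifts $z$ by $O(\ep)$, which the error terms absorb, and multiplies $\iota$ by $g$. The remaining proofs use (A4) only through these theorems.
\end{rmk}

\subsection{Explicit Scalar Examples}\label{S24}

When $d=J=1$, the constants are read off by solving \eqref{sys} for $y(x)$ and expanding in $y(qx)-\tau$.
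\[
\begin{array}{l|c|cccc}
\text{model}&F&\rho&\alpha&\beta&\iota\\\hline
\text{staircase polygons}&qx^2/(1-2qx-u_1)&1/4&1&4&0\\
\text{Dyck paths}&x(1+u_0)(1+u_1)&1/4&2&1/2&0\\
\text{binary trees by path length}&x(1+u_1)^2&1/4&1&1/4&-1\\
\text{ternary trees, two shifted branches}&x(1+u_0)(1+u_1)^2&4/27&3/4&1&-1/9
\end{array}
\]
The first two rows recover the scaling functions of \cite{P,HP}. There the local map is a M\"obius transformation, so $\iota=0$. In the last row, Theorem~\ref{phase} shows that the radius of convergence satisfies
\[
\log\frac{x_c(q)}{4/27}=|a_1|\Bigl(\frac43\Bigr)^{1/3}\ep^{2/3}+\frac{\ep}{27}\log\frac1\ep+O\Bigl(\ep\log\log\frac1\ep\Bigr).
\]
In particular, it has no asymptotic expansion in powers of $\ep^{1/3}$.

\section{Asymptotics near the Tricritical Point}\label{S3}

In this section, we fix $0<\kappa<\pi/6$ and assume that
\begin{equation}\label{sector}
|\arg\ep|\leqslant\pi/2-2\kappa.
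\end{equation}
We first estimate the Airy function along rays of direction $\ep$. We then follow \eqref{rec} along these rays, and finally continue $Y$ away from $z=0$.

\subsection{Estimates along Rays}

Set
\[
W(z):=\frac h\beta\,\frac{\Ai'(z/\eta)}{\Ai(z/\eta)},\qquad z_*:=a_1\eta,\qquad
S_\ep:=\bigl\{z\neq z_*:|\arg(z-z_*)|\leqslant\pi-|\arg\ep|-\kappa\bigr\}.
\]
For $z\in S_\ep$, define
\[
\sigma:=\frac{z-z_*}\eta,\qquad
R:=|z-z_*|^{1/2}+\frac{|\ep|}{|z-z_*|},\qquad
P:=|z-z_*|^{1/2}+|h|,\qquad
\Lambda:=\log\Bigl(e+\frac1{|\sigma|}\Bigr).
\]
Then $|\arg\sigma|\leqslant\pi-\kappa$ and $R\asymp|h|(|\sigma|^{1/2}+|\sigma|^{-1})$. It follows that
\[
|W|\lesssim R,\qquad P\lesssim R,\qquad |z|\lesssim P^2,\qquad |\ep|\lesssim P^3.
\]
The sector $S_\ep$ is invariant under $z\mapsto z+\lambda\ep$ for $\lambda\geqslant0$, and
\begin{equation}\label{ray}
|z+\lambda\ep-z_*|\asymp|z-z_*|+\lambda|\ep|.
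\end{equation}
The Airy equation gives $\ep W'=\alpha z-\beta W^2$. Hence $\ep^kW^{(k)}=O(R^{k+1})$ for $k\leqslant3$, and $\ep^2W''=2\beta^2W^3+O(RP^2)$. If $z-\ep\in S_\ep$ and $R$ is small, Taylor's formula yields
\begin{align}
W(z-\ep)&=W+\beta W^2+\beta^2W^3-\alpha z+O(RP^2+R^4),\label{Wstep}\\
\frac{\Ai(z/\eta)^2}{\Ai((z-\ep)/\eta)^2}&=1+2\beta W+O(R^2).\label{Astep}
\end{align}
Given $z$, put $\zeta_k:=z+k\ep$ and $p_k:=\Ai(\zeta_k/\eta)$. A subscript $k$ on $\sigma,R,P,\Lambda,W$ means evaluation at $\zeta_k$.

\begin{lem}\label{sums}
Let $z\in S_\ep$, and suppose that $R_0,\ldots,R_N$ are sufficiently small. Then $|p_N/p_0|^2R_N^2\lesssim R^2$, and
\[
\sum_{k=1}^N\Bigl|\frac{p_{k-1}}{p_0}\Bigr|^2R_k^3\lesssim R^2\Lambda,\qquad
\sum_{k=1}^N\Bigl|\frac{p_{k-1}}{p_0}\Bigr|^2R_kP_k^2\lesssim R^2,\qquad
\sum_{k=1}^N\Bigl|\frac{p_{k-1}}{p_0}\Bigr|^2R_k^4\Lambda_k^2\lesssim R^3\Lambda^2.
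\]
If $|\sigma|\leqslant1$, the terms with $k\geqslant1/|h|$ contribute $O(R^2)$ to the first sum.
\end{lem}

\begin{proof}
The function $V(\sigma):=\Ai(a_1+\sigma)(1+\sigma)/\sigma$ has no zeros in the closed sector $|\arg\sigma|\leqslant\pi-\kappa$, and $V'/V=-\sigma^{1/2}+O(1)$ there. On $S_\ep$, the number $h\sigma^{1/2}$ has argument $\frac12\arg(z-z_*)$. Therefore
\[
\Re\bigl(hV'/V\bigr)\leqslant|h|\bigl(C-c|\sigma|^{1/2}\bigr).
\]
We have $\sigma_k=\sigma+kh$. Integrate along this ray and use \eqref{ray}. With $b:=|\sigma|$ and $\lambda:=k|h|$, we obtain
\begin{equation}\label{kernel}
\Bigl|\frac{p_k}{p_0}\Bigr|\lesssim\frac{\min(1,b+\lambda)}{\min(1,b)}\exp\bigl(-c\lambda(1+b+\lambda)^{1/2}\bigr).
\end{equation}
This proves the first assertion.

Since the $R_k$ are small, the right-hand side of \eqref{kernel} and the weights $R_k,P_k,\Lambda_k$ change by bounded factors in one step. Each sum is therefore bounded by $C/|h|$ times the corresponding integral over $\lambda\geqslant0$.

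If $b\geqslant1$, this integral is at most $Cb^{-1/2}$ times the weight at $\lambda=0$, and $|h|b^{1/2}\asymp R$. This gives the three bounds. If $b\leqslant1$, then $R\asymp|h|/b$. The range $\lambda\geqslant1$ contributes $O(|h|^2b^{-2})$ to the first two sums and $O(|h|^3b^{-2})$ to the third. The range $\lambda\leqslant1$ contributes at most $Cb^{-2}$ times
\[
|h|^2\int_b^2\frac{du}u,\qquad |h|^2\int_b^2u\,du,\qquad |h|^3\int_b^2\log^2\Bigl(e+\frac1u\Bigr)\frac{du}{u^2},
\]
respectively. The result follows.
\end{proof}

\subsection{The Uniform Scaling Theorem}

\begin{thm}\label{scaling}
There are $C_0,\delta>0$ such that, for all small $\ep$ satisfying \eqref{sector}, the function $Y$ continues holomorphically along rays of direction $-\ep$ to
\[
\mathcal D_\ep:=\bigl\{z\in S_\ep:\ C_0|\ep|\log(1/|\ep|)\leqslant|z-z_*|\leqslant\delta\bigr\}.
\]
Uniformly on $\mathcal D_\ep$,
\begin{equation}\label{expansion}
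Y(z)=\tau+\Bigl(W(z)+\frac\iota\beta\,\frac{\ep^2\Lambda}{(z-z_*)^2}\Bigr)v+O(R^2+R^3\Lambda^2).
\end{equation}
The coordinate $w$ of $X(z)$ equals the expression in parentheses up to the same error, and $\|\xi\|\lesssim P^2+R^3$.
\end{thm}

\begin{proof}
Let $z\in\mathcal D_\ep$, and let $N$ be the least integer with $\Re\zeta_N\geqslant2\delta$. By \eqref{sector} and \eqref{ray}, we have $c|z-z_*|\leqslant|\zeta_k-z_*|\leqslant C\delta$ for $k\leqslant N$. Hence
\begin{equation}\label{small}
R_k\Lambda_k\lesssim\delta^{1/2}+C_0^{-1}+|h|.
\end{equation}
Starting from the value $X(\zeta_N)$ given by the power series, define $X(\zeta_k)$ for $k<N$ by \eqref{rec}. Write its coordinates as $(W_k+e_k,\xi_k)$. We prove by descending induction that
\begin{equation}\label{induct}
\|\xi_k\|\leqslant K_1(P_k^2+R_k^3),\qquad |e_k|\leqslant K_2R_k^2\Lambda_k.
\end{equation}
The constants $1\leqslant K_1\leqslant K_2$ will be independent of $\delta$ and $C_0$. By \eqref{small}, we can then choose $\delta$, $C_0^{-1}$ and $\ep$ so small that $K_2^2R_k\Lambda_k\leqslant1$.

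We begin with $k=N$, where $P_N^2\asymp R_N^2\asymp\delta$. By \eqref{unif} and Corollary~\ref{sqrt}, every block of $X(\zeta_N)$ equals $\tau-\sqrt{\alpha\zeta_N/\beta}\,v+O(\delta)$ once $\ep$ is small in terms of $\delta$. Also $W_N=-\sqrt{\alpha\zeta_N/\beta}+O(\delta)$. Thus $|e_N|+\|\xi_N\|\lesssim\delta$.

Assume now that \eqref{induct} holds at $k$. Then $|W_k+e_k|+\|\xi_k\|\lesssim R_k$, so Lemma~\ref{normal} applies and gives
\[
\|\xi_{k-1}\|\leqslant(\|B\|K_1+C)(P_k^2+R_k^3).
\]
In one step, $P$ and $R$ change by factors $1+O(R_k)$. Since $\|B\|<1$, the first bound in \eqref{induct} propagates if $K_1$ is large. We fix such a $K_1$.

Subtract \eqref{Wstep} from the equation for $w^+$ and use \eqref{Astep}. This gives
\[
e_{k-1}=\Bigl(\frac{p_k}{p_{k-1}}\Bigr)^2e_k+\iota\beta^2W_k^3+O\bigl(R_kP_k^2+K_2^2R_k^4\Lambda_k^2\bigr).
\]
If \eqref{induct} holds for all $k>j$, iteration yields
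\begin{equation}\label{duhamel}
e_j=\Bigl(\frac{p_N}{p_j}\Bigr)^2e_N+\sum_{k=j+1}^N\Bigl(\frac{p_{k-1}}{p_j}\Bigr)^2\Bigl(\iota\beta^2W_k^3+O\bigl(R_kP_k^2+K_2^2R_k^4\Lambda_k^2\bigr)\Bigr).
\end{equation}
Lemma~\ref{sums}, applied at $\zeta_j$, gives
\[
|e_j|\leqslant C_1R_j^2\Lambda_j\bigl(1+K_2^2R_j\Lambda_j\bigr)\leqslant2C_1R_j^2\Lambda_j,
\]
with $C_1$ independent of $K_2$. Taking $K_2\geqslant2C_1$ closes the induction.

The argument applies to every point of the segment $[z,\zeta_N]$. Near each such point, $X$ is a finite composition of holomorphic maps. Increasing $N$ by one does not change it, because the power series satisfies \eqref{rec} near $\zeta_N$. Thus $Y=G(z,\ep,X)$ is the analytic continuation of the power series along the segment, and $Y(z)=\tau+(W+e_0)v+O(R^2)$.

It remains to evaluate $e_0$. If $|\sigma|\geqslant1$, both $e_0$ and the logarithmic term in \eqref{expansion} are $O(R^2)$. Let $|\sigma|\leqslant1$. By \eqref{duhamel} and Lemma~\ref{sums},
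\[
e_0=\iota\beta^2\sum_{1\leqslant k<1/|h|}\Bigl(\frac{p_{k-1}}{p_0}\Bigr)^2W_k^3+O(R^2+R^3\Lambda^2).
\]
Since $a_1$ is a simple zero of $\Ai$, the $k$-th term of the sum equals
\[
\frac{h^2}{\beta^3\sigma^2}\cdot\frac h{\sigma_k}\Bigl(1+O\bigl(|\sigma_k|+|h/\sigma_k|\bigr)\Bigr).
\]
Over this range, $\sum_kh/\sigma_k=\Lambda+O(1)$, and the error terms sum to $O(h^2/\sigma^2)$. As $h/\sigma=\ep/(z-z_*)$, this proves \eqref{expansion}.
\end{proof}

For $z=s\eta$ with $s$ in a compact subset of $\mathbb C\setminus(-\infty,a_1]$, we have $R\asymp h$ and $\Lambda\asymp1$. Taking $\kappa$ small gives part 1 of Theorem~\ref{main}.

\subsection{Continuation away from the Tricritical Point}

\begin{lem}\label{outer}
For every sufficiently small $\delta'>0$ and all small $\ep$ satisfying \eqref{sector}, the function $Y$ continues holomorphically along rays of direction $-\ep$ to
\[
\{z:\Re z\geqslant-\delta',\ \operatorname{dist}(z,2\pi\ii\mathbb Z)\geqslant\delta/2\}.
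\]
It is $2\pi\ii$-periodic there and bounded uniformly in $\ep$.
\end{lem}

\begin{proof}
By (A3), there is a vector $\tau'<\tau$ such that $|Y_0|<\tau'$ on the part of the imaginary axis at distance at least $\delta/4$ from $2\pi\ii\mathbb Z$. By (A2), the matrix $\partial_y\Phi(\rho,\tau')$ has spectral radius less than $1$. Let $\delta'$ be small. In a suitable weighted maximum norm, $F(x,q;\cdot)$ then has a Lipschitz constant $\theta<1$ on the polydisc $|u_j|\leqslant\tau'$, for all $|x|\leqslant\rho e^{2\delta'}$ and $|q|\leqslant1$. By the implicit function theorem, $Y_0$ continues to
\[
K:=\{z:|\Re z|\leqslant2\delta',\ \operatorname{dist}(z,2\pi\ii\mathbb Z)\geqslant\delta/4\},
\]
with values in a compact subset of the open polydisc. It satisfies \eqref{sysz} up to an error $o(1)$.

Fix a small $b>0$. Suppose that $Y(z+j\ep)$ is within $b$ of $Y_0(z+j\ep)$ for $1\leqslant j\leqslant J$. As a function of $Y(z)$, the right-hand side of \eqref{sysz} is then a contraction of the ball of radius $b$ about $Y_0(z)$, since $\theta b+o(1)\leqslant b$. Its fixed point is holomorphic in the data. We start this recursion near $\Re z=\delta'$, where \eqref{unif} applies. The segments involved have length $O(\delta')$, so they stay in $K$.
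\end{proof}

\section{Explicit Formulas for the Coefficients}\label{S4}

In this section, we fix a component $i$. When $Z_{i,n}(1)>0$, the \textbf{area at size $n$} is the random variable $\mathcal A_n$ defined by
\[
\varphi_n(\ep):=\mathbb E\,e^{-\ep\mathcal A_n}=\frac{Z_{i,n}(e^{-\ep})}{Z_{i,n}(1)}.
\]
Section~\ref{S41} evaluates $\varphi_n$ in the sector \eqref{sector}. Section~\ref{S42} bounds it up to the imaginary axis.

\subsection{The Fixed-Size Partition Function}\label{S41}

\begin{thm}\label{coef}
We have
\begin{equation}\label{Zn1}
\rho^nZ_n(1)=\frac{\sqrt{\alpha/\beta}}{2\sqrt\pi}\,n^{-3/2}\,v+O(n^{-2}).
\end{equation}
Put $t:=\nu n^{3/2}\ep$ and $\Lambda_{(n)}:=\log(e+n|\eta|)$. There is $c>0$ such that, for all large $n$ and all small $\ep$ satisfying \eqref{sector} and $n|\ep|\log(1/|\ep|)\leqslant c$,
\begin{equation}\label{cross}
\begin{split}
\varphi_n(\ep)={}&\psi(t)+\sqrt{2\pi}\,te^{nz_*}\cdot\iota\,n\ep\Lambda_{(n)}\\
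&+O\Bigl(\bigl(n^{-1/2}+n|\ep|+(n|\ep|\Lambda_{(n)})^2\bigr)(1+|t|)\,|e^{nz_*}|\Bigr).
\end{split}
\end{equation}
In particular, $\mathcal A_n/(\nu n^{3/2})$ converges in law to $\mathcal B$.
\end{thm}

\begin{proof}
We use a Hankel contour, as in singularity analysis \cite[Chapter VI]{FS}. Cauchy's formula gives
\[
\rho^nZ_n(e^{-\ep})=\frac1{2\pi\ii}\int_{1-\pi\ii}^{1+\pi\ii}Y(z)e^{nz}\,dz.
\]
Take $\delta'$ much smaller than $\delta$. Move the contour to the two rays
\[
z=z_*+\frac1n+\lambda e^{\pm\ii(\pi/2+\kappa)},\qquad\lambda\geqslant0,
\]
followed until they meet $\Re z=-\delta'$, and then along this line to $\Im z=\pm\pi$. If $c$ is small, Theorem~\ref{scaling} and Lemma~\ref{outer} cover the part of the swept region with $\Re z\leqslant0$. The two continuations agree where both are defined, since they are taken along the same rays. The vertical parts contribute $O(e^{-n\delta'})$, which is $O(n^{-2}|e^{nz_*}|)$.

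On the two rays we insert \eqref{expansion}. The integrals of its explicit terms can be extended to infinity at the same cost. The constant $\tau$ then contributes $0$. The function $W$ has residue $\ep/\beta$ at each $a_k\eta$, and all these poles lie to the left of the contour. On the contour, the $k$-th term of \eqref{pf} is $O(|s|/a_k^2)$ for $k\geqslant2$. We may therefore integrate termwise, and $W$ contributes $(\ep/\beta)\sum_ke^{na_k\eta}$.

Along the rays we have $|e^{nz}|\lesssim|e^{nz_*}|e^{-n\lambda\sin\kappa}$ and
\[
|z-z_*|\asymp n^{-1}+\lambda,\qquad \Lambda\lesssim\Lambda_{(n)}\lesssim\log n,\qquad |\Lambda-\Lambda_{(n)}|\lesssim\log(2+n\lambda).
\]
In the logarithmic term, we replace $\Lambda$ by $\Lambda_{(n)}$ at a cost $O(n|\ep|^2|e^{nz_*}|)$ and take the residue. Integrating the remainder $R^2+R^3\Lambda^2$ as well, we obtain
\begin{align*}
\rho^nZ_n(e^{-\ep})={}&\frac\ep\beta\Bigl(\sum_{k\geqslant1}e^{na_k\eta}+\iota\,n\ep\Lambda_{(n)}e^{nz_*}\Bigr)v\\
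&+O\Bigl(\bigl(n^{-2}+n|\ep|^2+n^2|\ep|^3\Lambda_{(n)}^2\bigr)|e^{nz_*}|\Bigr).
\end{align*}
Since $n\eta=2^{-1/3}t^{2/3}$, formula \eqref{psi} gives $\ep\sum_ke^{na_k\eta}=\psi(t)/(\sqrt{2\pi}\,\nu n^{3/2})$. Letting $\ep\to0^+$ for fixed $n$ proves \eqref{Zn1}. Dividing by \eqref{Zn1} and using $|\psi(t)|\lesssim(1+|t|)|e^{nz_*}|$ proves \eqref{cross}. Fixing $t>0$ gives the convergence in law.
\end{proof}

For $t>0$ we have $\psi(t)\asymp(1+t)e^{nz_*}$, so \eqref{cross} gives the asymptotic formula in part 2 of Theorem~\ref{main}. If $n\ep\Lambda_{(n)}$ equals a small constant $b>0$, then $n\ep\log n\asymp b$ and
\[
\varphi_n(\ep)/\psi(t)=1+\iota b+O(b^2)+o(1).
\]
This proves the sharpness statement.

\subsection{Uniform Bounds}\label{S42}

We say that a series has \textbf{order} $p>0$ if its $n$-th coefficient is $O(\rho^{-n}(n+1)^{p-1})$. Orders add under multiplication, and $\vartheta$ raises the order by one. Multiplication by a series that converges absolutely at $\rho$ preserves every order $p\geqslant1$. Put
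\[
T_0:=\partial_y\Phi(x,y(x,1)),\qquad U_0:=\sum_{k\geqslant0}T_0^k.
\]
The moment estimate below follows the recursion of \cite{D,Rq}.

\begin{lem}\label{moments}
The entries of $U_0$ have order $1/2$. For each $k\geqslant1$, we have $\mathbb E\,\mathcal A_n^k=O_k(n^{3k/2})$.
\end{lem}

\begin{proof}
Put $\Phi_1:=(x\partial_x\Phi)(x,y(x,1))$. Then $\vartheta y(x,1)=U_0\Phi_1$, and this has order $1/2$ by \eqref{Zn1}. For each $l$, irreducibility gives $k$ with $(T_0^k\Phi_1)_l\neq0$. Since $U_0T_0^k\Phi_1\ll U_0\Phi_1$, a monomial multiple of the $l$-th column of $U_0$ is dominated by $\vartheta y(x,1)$. This proves the first assertion.

Put $y^{[k]}:=(q\partial_q)^ky|_{q=1}$. We show by induction that $y^{[k]}$ has order $(3k-1)/2$ for $k\geqslant1$. Differentiating \eqref{sys} gives $y^{[k]}=U_0G_k$, where $G_k$ is a finite sum. Each term is a derivative of $F$, which converges absolutely at $\rho$, times a product of entries of series $\vartheta^py^{[j]}$. Here $j<k$ and $p+j\geqslant1$, and the numbers $p+j$ add up to at most $k$. Such an entry has order $p+(3j-1)/2$. Hence every nonempty product has order $3k/2-1$. Multiplying by $U_0$ completes the induction, and \eqref{Zn1} gives the moment bound.
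\end{proof}

The \textbf{span} $r$ is the greatest common divisor of all differences $m-m'$ such that $q^m$ and $q^{m'}$ occur in the same $Z_{l,n}$, for some $l$ and $n$. Nonzero differences exist by Theorem~\ref{coef}.

\begin{pro}\label{decay}
For $0\leqslant\Re\ep\leqslant1$ and $|\Im\ep|\leqslant\pi/r$, we have
\[
|\varphi_n(\ep)|\leqslant C\exp\bigl(-cn|\ep|^{2/3}\bigr).
\]
\end{pro}

\begin{proof}
Put $q=e^{-\ep}$ and
\[
b(x):=\sum_n|Z_n(q)|x^n,\qquad\omega:=\max_l\bigl(\tau_l-b_l(\rho)\bigr).
\]
We first bound $\omega$ from below. We then show that $b$ converges at a distance $c\omega^2$ beyond $\rho$, and finally estimate its coefficients.

\emph{Step 1: $\omega\geqslant c|\ep|^{1/3}$.} By Corollary~\ref{sqrt},
\[
\omega\geqslant\sum_n\rho^nZ_{i,n}(1)\bigl(1-|\varphi_n(\ep)|\bigr).
\]
Let $\ep\neq0$ be small, and let $|\ep|^{-2/3}\leqslant n\leqslant2|\ep|^{-2/3}$. Then $t=\nu n^{3/2}\ep$ lies in a fixed compact subset of $\{\Re t\geqslant0,\ t\neq0\}$. On this set, $|\psi|<1$ because $\mathcal B$ has a density. By convergence in law, $\varphi_n(\ep)-\psi(t)\to0$ uniformly there. Summing over these $n$ with \eqref{Zn1} gives the claim for small $\ep$.

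The function $\omega$ is continuous in $\ep$. It vanishes only if $|Z_{l,n}(q)|=Z_{l,n}(1)$ for all $l$ and $n$, which forces $q^r=1$ and hence $\ep=0$. Compactness gives the claim for the remaining $\ep$.

\emph{Step 2: convergence beyond $\rho$.} Since $|q|\leqslant1$, the series $E:=\Phi(x,b)-b$ has nonnegative coefficients. Lemma~\ref{compare} gives $\ell E(\rho)\geqslant c\omega^2$. Let $b^N$ and $E^N$ be the truncations at degree $N$, with $N$ so large that $\ell E^N(\rho)\geqslant c\omega^2/2$. We have $b^N\ll\Phi(x,b^N)-E^N$.

Put $x_*:=\rho(1+c_0\omega^2)$ with $c_0$ small. If $\rho\leqslant x\leqslant x_*$ and $b^N(x)\leqslant\tau$, then Lemma~\ref{compare} gives
\[
c\omega^2/2\leqslant\ell\bigl(\Phi(x,b^N(x))-b^N(x)\bigr)\leqslant C\max_l\bigl(\tau-b^N(x)\bigr)_l^2+Cc_0\omega^2.
\]
By part 1 of that lemma, every entry of $\tau-b^N(x)$ is then at least $c_1\omega$, with $c_1$ independent of $c_0$. By continuity in $x$, no entry can reach $0$ on $[\rho,x_*]$. Letting $N\to\infty$ gives $b(x_*)\leqslant\tau-c_1\omega\mathbf 1$, where $\mathbf 1=(1,\ldots,1)$.

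By (A2), the Perron eigenvalue of $\partial_y\Phi(\rho,\tau-\lambda\mathbf 1)$ is at most $1-c\lambda$ for small $\lambda>0$, and its eigenvector is close to $v$. Put $T:=\partial_y\Phi(x,b)$ and $U:=\sum_kT^k$. After decreasing $c_1$ and then $c_0$, the matrix $T(x_*)$ has norm at most $1-c\omega$ in the maximum norm weighted by this eigenvector. Hence $U(x_*)=O(1/\omega)$.

\emph{Step 3: the coefficients.} We may assume $n\omega^2\geqslant1$, since $|\varphi_n|\leqslant1$. Applying $\vartheta$ once and twice to $b\ll\Phi(x,b)$ gives
\[
\vartheta b\ll U\,x\partial_x\Phi,\qquad
\vartheta^2b\ll U\bigl((x\partial_x)^2\Phi+2x\partial_x\partial_y\Phi\,\vartheta b+\partial_y^2\Phi[\vartheta b,\vartheta b]\bigr),
\]
where the derivatives of $\Phi$ are evaluated at $(x,b)$. Thus $\vartheta^2b$ is dominated by a finite sum of products. Each product has at most three entries of $U$ and at most three derivatives of $\Phi$. The derivatives are bounded at $x_*$. The entries of $U$ have order $1/2$ uniformly in $q$, because $U\ll U_0$.

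In the coefficient of $x^n$, some factor contributes a power of degree at least $n/6$. The tail of this factor, summed at $\rho$, is at most its value at $x_*$ times $e^{-cn\omega^2}$. If the factor is an entry of $U$, the product of the others has order $1$. Otherwise it has order $3/2$. Hence
\[
n^2\rho^n|Z_n(q)|\lesssim\bigl(\omega^{-1}+n^{1/2}\bigr)e^{-cn\omega^2}\lesssim n^{1/2}e^{-cn\omega^2}.
\]
Step 1 and \eqref{Zn1} complete the proof.
\end{proof}

\section{Applications}\label{S5}

In Section~\ref{S51}, we use Theorem~\ref{scaling} to locate the phase boundary. In Sections~\ref{S52} and~\ref{S53}, we use Section~\ref{S4} to extract coefficients in $q$.

\subsection{The Phase Boundary}\label{S51}

Here $\ep>0$. Let $x_c(q)$ be the least radius of convergence of the components of $y(\cdot,q)$.

\begin{thm}\label{phase}
Formula \eqref{bdry} holds for every $M>\max_i\tau_i$. It also holds with $x_c(q)$ in place of $x_M(q)$ under either of the following conditions:
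\begin{enumerate}
\item $F(\rho,q_0;u,\ldots,u)$ diverges for some $q_0<1$ and some positive vector $u$;
\item $\mathcal G$ has a closed walk of weight zero, one of whose edges comes from a monomial of degree at least two in $(u_0,\ldots,u_J)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L:=\log(1/\ep)$, and start at any $z_0\in z_*+\ep[L^2,L^2+1]$. There $R\asymp L^{-2}$ and $\Lambda=L/3+O(\log L)$. Theorem~\ref{scaling} gives $\|\xi\|\lesssim w^3$ and
\[
\frac1{\beta w}=L^2-\frac{\iota L}3+O(\log L).
\]
Fix a small $\delta_0>0$, and continue the recursion \eqref{rec} while $w\leqslant\delta_0$. During the first $2L^2$ steps we have $|z|+\ep=o(L^{-6})$. By Lemma~\ref{normal} and induction, $w$ increases, $\|\xi\|\lesssim w^3$, and
\[
\frac1{\beta w^+}=\frac1{\beta w}-1+O(w).
\]
Thus $1/(\beta w)$ decreases by at least $1/2$ in each step, and the errors $O(w)$ add up to $O(\log L)$. So $w$ first exceeds $\delta_0$ at a point
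\[
z_\dagger=z_*+\frac\iota3\,\ep L+O(\ep\log L).
\]
Since $z_0$ ranges over an interval of length $\ep$, we have continued $Y$ along the real axis down to a point of this form. By Pringsheim's theorem, the power series converges up to that point. Its entries are at most $M$ there if $\delta_0$ is small. This gives the lower bound for $x_M$, and also for $x_c\geqslant x_M$.

For $z\leqslant z_\dagger$, monotonicity gives $\Delta_j\geqslant c\delta_0\mathbf 1$ in \eqref{parts}. Suppose that all entries of $Y(z)$ are at most $M$. Since $x\geqslant\rho$, the value of $F$ is at least that of the quadratic Taylor polynomial of $F(\rho,q;\cdot)$ at $(\tau,\ldots,\tau)$. By (A2), the right-hand side of \eqref{parts} is therefore at least $c\delta_0^2-O_M(\ep)$. So $w$ increases by a fixed amount in each step while remaining $O_M(1)$. After $O_M(1)$ steps, some entry exceeds $M$ or the series diverges. This proves \eqref{bdry}.

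For each edge $i\to l$ and $z\leqslant z_\dagger$, one monomial of $F_i$ gives $Y_i(z)\geqslant cY_l(z+J\ep)$, with $c$ independent of $M$. After $(d+1)J$ further steps, all entries of all the arguments $Y(z+j\ep)$ are therefore at least $c^dM$. Take $M$ large. Under condition 1, the series diverges at this point. Under condition 2, the matrix $\partial_{u_0}F$ has spectral radius greater than $1$ there. But for $0<x<x_c$, differentiating \eqref{sys} gives $y'\geqslant(\partial_{u_0}F)\,y'$ with $y'>0$, so this spectral radius is at most $1$. In both cases $\log x_c\leqslant\log x_M+O(\ep)$.
\end{proof}

\subsection{Local Distribution of the Area}\label{S52}

The values of $\mathcal A_n$ lie in one residue class modulo $r$. We let $m$ range over this class and put $\chi:=m/(\nu n^{3/2})$.

\begin{thm}\label{llt}
As $n\to\infty$, we have $\nu n^{3/2}\,\mathbb P(\mathcal A_n=m)=rf(\chi)+o(1)$, uniformly in $m$. If $\chi\to0$ and $m/(n^{4/3}(\log n)^{1/3})\to\infty$, then
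\[
\mathbb P(\mathcal A_n=m)\sim\frac r{\nu n^{3/2}}\cdot\frac8{81}|a_1|^{9/2}\,\chi^{-5}\exp\Bigl(-\frac{2|a_1|^3}{27\chi^2}\Bigr).
\]
\end{thm}

\begin{proof}
For $0\leqslant t_1\leqslant\nu n^{3/2}$, Fourier inversion gives
\begin{equation}\label{inv}
\frac{\nu n^{3/2}}r\,\mathbb P(\mathcal A_n=m)=\frac1{2\pi\ii}\int e^{\chi t}\varphi_n\Bigl(\frac t{\nu n^{3/2}}\Bigr)dt,
\end{equation}
where $\Re t=t_1$ and $|\Im t|\leqslant\pi\nu n^{3/2}/r$. By Proposition~\ref{decay}, the last factor is at most $Ce^{-c|t|^{2/3}}$. Taking $t_1=0$ and using dominated convergence proves the first assertion.

For the second, put $a:=2^{-1/3}|a_1|$ and $t_1:=(2a/3\chi)^3$, so that $t_1\to\infty$ and $\chi t_1=\frac23at_1^{2/3}$. Write $t=t_1(1+\ii u)$. If $K$ is a large constant, the range $|u|\geqslant K$ contributes $O(\exp(-at_1^{2/3}))$ to \eqref{inv}.

For $|u|\leqslant K$, the number $\ep=t/(\nu n^{3/2})$ lies in a fixed sector \eqref{sector} and satisfies $|\ep|\asymp n^3/m^3$. Hence $n|\ep|\log n\to0$. By Theorem~\ref{coef}, the integrand is uniformly
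\[
(1+o(1))\sqrt{2\pi}\,t\exp\Bigl(at_1^{2/3}\bigl(\tfrac23(1+\ii u)-(1+\ii u)^{2/3}\bigr)\Bigr).
\]
The real part of $(1+\ii u)^{2/3}$ is strictly increasing in $|u|$. Near $u=0$, the exponent is $-at_1^{2/3}(\frac13+\frac19u^2+O(u^3))$. By Laplace's method, \eqref{inv} is asymptotic to $3(2a)^{-1/2}t_1^{5/3}\exp(-at_1^{2/3}/3)$, which is the stated expression.
\end{proof}

\subsection{The Fixed-Area Ensemble}\label{S53}

\begin{thm}\label{area}
If $r=1$, then \eqref{fss} holds locally uniformly for $s\in\mathbb C$.
\end{thm}

\begin{proof}
Put $\lambda:=nm^{-2/3}$, so that $\chi=1/(\nu\lambda^{3/2})$. The $i$-th component of the left-hand side of \eqref{fss} is the limit of
\[
m^{-2/3}\sum_ng_m(\lambda)e^{-s\lambda},\qquad g_m(\lambda):=m^2\rho^nZ_{i,n}(1)\,\mathbb P(\mathcal A_n=m).
\]
This is a Riemann sum of mesh $m^{-2/3}$. By \eqref{Zn1} and Theorem~\ref{llt},
\[
g_m(\lambda)\longrightarrow\frac{\alpha v_i}{2\sqrt{2\pi}}\,\lambda^{-3}f\Bigl(\frac1{\nu\lambda^{3/2}}\Bigr)
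\]
uniformly for $\lambda$ in compact subsets of $(0,\infty)$. It remains to dominate $g_m$ near $0$ and near $\infty$.

Put $\phi(\theta):=\varphi_n(\ii\theta/(\nu n^{3/2}))$ for $|\theta|\leqslant\pi\nu n^{3/2}$. Lemma~\ref{moments} gives $|\phi'''|\leqslant C$, and Proposition~\ref{decay} gives $|\phi|\leqslant Ce^{-c|\theta|^{2/3}}$. On unit intervals, the Landau--Kolmogorov inequality states that
\[
\|\phi''\|_\infty\lesssim\|\phi\|_\infty+\|\phi\|_\infty^{1/3}\|\phi'''\|_\infty^{2/3}.
\]
Hence $\int|\phi''|\leqslant C$. Take $t_1=0$ in \eqref{inv} and integrate by parts twice; the boundary terms cancel by periodicity. This gives $\mathbb P(\mathcal A_n=m)\lesssim n^{-3/2}\chi^{-2}$, that is, $g_m\lesssim1$.

Next, let $K>0$ and $m\geqslant K$, and take $t_1=K/\chi$ in \eqref{inv}. Proposition~\ref{decay} gives
\[
\mathbb P(\mathcal A_n=m)\lesssim n^{-3/2}\exp\bigl(K-cK^{2/3}\lambda\bigr),
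\]
so $g_m(\lambda)\lesssim e^K\lambda^{-3}\exp(-cK^{2/3}\lambda)$. Since $K$ is arbitrary, these two bounds dominate the sum for $s$ in any compact set.
\end{proof}

This proves part 4 of Theorem~\ref{main}. In particular, give the objects of area $m$ the critical weight $\rho^n$. Then $n/m^{2/3}$ converges in law, and the limit density is proportional to $\lambda^{-3}f(1/(\nu\lambda^{3/2}))$.

\end{document}
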